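\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mor}{Mor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{The Hilbert Schemes of Rational Curves with Given Normal Bundle
Can Be Disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Smooth rational curves in $\PP^3$ with given degree and normal bundle form an
irreducible family. We prove that in $\PP^n$, for every $n\ge4$, such a family
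need not even be connected, and that the number of its connected components can
grow faster than any polynomial in the degree. In particular irreducibility
fails in $\PP^4$, the one dimension left open by earlier work. The proof
classifies the curves whose normal bundle has one large summand. When the other
summands are balanced, we find all the irreducible components and show that
their union is connected.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The normal bundle of a smooth nondegenerate rational curve of degree $e$ in
$\PP^n$ has the form $\bigoplus_{i=1}^{n-1}\OO(e+b_i)$, where
$b_1\le\dots\le b_{n-1}$ and $\sum b_i=2e-2$. Fixing the $b_i$ defines a locally
closed stratum of the Hilbert scheme. By work of Ghione and Sacchiero \cite{GS}
and of Eisenbud and Van de Ven \cite{EV1,EV2}, the nonempty strata in $\PP^3$
are irreducible of the expected dimension.

Whether irreducibility persists for larger $n$ was unknown until Alzati and Re
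\cite{AR} found a stratum with two components in $\PP^8$. Coskun and Riedl
\cite{CR}, working with immersed curves, then produced reducible strata for all
$n\ge5$, and examples in which the number of components grows linearly with $n$.
These results leave out $\PP^4$. To our knowledge no disconnected stratum has
been found in any dimension, nor has the number of components been shown to be
unbounded in a fixed $\PP^n$.

Here we study the strata in which the last summand is large. Put
$B=b_1+\dots+b_{n-2}$ and assume that $n\ge4$ and $e\ge2B-3$. Our main result,
theorem \ref{main}, concerns $(b_1,\dots,b_{n-2})=(3,\dots,3,b)$ with
$b\ge\max(4,6n-26)$. The connected components of this stratum correspond to the
partitions of $b$ into parts of size at least three. Thus each $\PP^n$ with
$n\ge4$ has strata of degree $e$ with $\exp((\pi+o(1))\sqrt{e/3})$ connected
components. If instead $3\le b_1\le b_{n-2}\le b_1+1$, the stratum is connected
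and has exactly
$$\lfloor B/3\rfloor+\lfloor B/(n-2)\rfloor-n$$
irreducible components (theorem \ref{balanced}). In $\PP^4$ we decide
irreducibility for every stratum in our range with $b_1\ge3$: it holds only when
$(b_1,b_2)$ is $(3,3)$, $(3,4)$ or $(3,5)$.

Section one collects facts about osculating bundles and Wronskians, following
Griffiths and Harris \cite{GH1,GH2} and Eisenbud and Harris \cite{EH}. Section
two describes families of rational developable surfaces. In section three we
show that the curves in question are sections of these surfaces, and read off
the components. The link between subbundles of the normal bundle and developable
surfaces is classical and appears for $\PP^3$ in \cite{EV1}. The extra
components in \cite{CR} also come from conormal relations of low degree whose
derivatives are dependent.

The ground field is $\CC$. We fix $n\ge4$ and write $k=n-2$, $W=\CC^{n+1}$ and
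$U=W^\vee$, so that $\PP^n$ is the space of lines in $W$. Bundles live on
$\PP^1$, which has affine coordinate $t$ and cotangent bundle $\Omega$. A bundle
is \emph{balanced} if the degrees of its summands differ by at most one. A
\emph{curve} is a nonconstant morphism from $\PP^1$ to a projective space, and
is identified with the corresponding line subbundle of the trivial bundle.
Parameter spaces carry their reduced structure.

\section{Preliminaries}

This section sets up notation for differentiating subbundles and recalls the
Pl\"ucker formulas. We then use the Wronskian to control curves with prescribed
ramification. The results are known, and we include the short proofs.

\begin{defn}
Let $F$ be a subbundle of a trivial bundle $V\otimes\OO$. Differentiation
induces an $\OO$-linear map $\sigma_F:F\to((V\otimes\OO)/F)\otimes\Omega$. We
write $F_-$ for its kernel, and $F'$ for the smallest subbundle containing $F$
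and the derivatives of its local sections. We put $|F|=-\deg F$.
\end{defn}

The annihilator $F^\perp\subset V^\vee\otimes\OO$ satisfies $|F^\perp|=|F|$ and
$(F')^\perp=(F^\perp)_-$. We have $F'=F$ exactly when $F$ is constant, and
$H^0(F)$ is the space of constant vectors in $F$. If $p=\rank F'-\rank F$, then
$\sigma_F$ gives an injection $F/F_-\to(F'/F)\otimes\Omega$ of bundles of rank
$p$. Hence
\begin{equation}\label{convex}
|F_-|+|F'|\le2|F|-2p.
\end{equation}

The \emph{osculating bundles} of a curve $g$ are $K_0=0$, $K_1=g$ and
$K_{i+1}=K_i'$ for $i\ge1$. Suppose that $g$ has degree $m$ and spans $\PP^N$.
Then $K_i=K_i(g)$ has rank $i$ for $i\le N+1$. Put $d_i=|K_i|$. For
$1\le i\le N$, let $R_i$ be the divisor of zeros of
$K_i/K_{i-1}\to(K_{i+1}/K_i)\otimes\Omega$, and let $r_i$ be its degree. If the
linear system of $g$ has vanishing orders $0=a_0<\dots<a_N$ at a point, then
$R_i$ has multiplicity $a_i-a_{i-1}-1$ there. The Pl\"ucker formulas
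(\cite{GH1}, chapter 2, \S4) read
\begin{equation}\label{plucker}
r_i=2d_i-d_{i-1}-d_{i+1}-2,\qquad
d_i=i(m-i+1)-\sum_{j<i}(i-j)r_j .
\end{equation}
They show that $d_i-i(N+1-i)$ is a concave function of $i$ which vanishes at $0$
and $N+1$. Therefore
\begin{equation}\label{mindeg}
d_i\ge i(N+1-i),
\end{equation}
and equality for one $i$ with $1\le i\le N$ forces $g$ to be a rational normal
curve.

The sum in (\ref{plucker}) is the degree of the common factor of the coordinates
of $g\wedge g'\wedge\dots\wedge g^{(i-1)}$, regarded as binary forms of degree
$i(m-i+1)$. So $d_i$ is lower semicontinuous on nondegenerate curves of degree
$m$, and $K_i$ varies algebraically where $d_i$ is constant. The \emph{dual
curve} of a nondegenerate curve $g$ is $g^*=K_N^\perp$. It is nondegenerate,
with $K_i(g^*)=K_{N+1-i}(g)^\perp$ and $r_i(g^*)=r_{N+1-i}(g)$.

\begin{prop}[compare \cite{GH2}]\label{osc}
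Let $F$ be a subbundle of rank $p\ge1$ of a trivial bundle, with $H^0(F)=0$ and
$\rank F'=p+1$. Then $F=K_p(g)$ for a unique curve $g$.
\end{prop}
\begin{proof}
This is clear for $p=1$. If $p>1$, then $F_-$ has rank $p-1$ and is not
constant. Since $(F_-)'\subset F$, we get $(F_-)'=F$, and induction applies to
$F_-$. Uniqueness also follows by induction, because $F=K_p(g)$ implies
$F_-=K_{p-1}(g)$.
\end{proof}

The Wronskian of a basis of a linear system $\Lambda\subset H^0(\OO(m))$ of
dimension $N+1$ is a nonzero form of degree $(N+1)(m-N)$. At a point where
$\Lambda$ has vanishing orders $a_i$, it vanishes to order $\sum(a_i-i)$. It
defines a morphism from the Grassmannian to a projective space, and this
morphism is finite because it is linear in the Pl\"ucker coordinates. We use
this in the following form.
\begin{itemize}
\item[(W)] The linear systems of given degree and dimension whose Wronskian has
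at most $z$ distinct zeros form a set of dimension at most $z$.
\end{itemize}

For nonnegative integers $r=(r_1,\dots,r_n)$, let $G(r)$ be the variety of
nondegenerate curves in $\PP(U)$ with these ramification numbers. Their degree
$m$ is given by $(n+1)(m-n)=\sum(n+1-i)r_i$.

\begin{prop}[compare \cite{EH}]\label{wronski}
With this notation:\\
(a) $\dim G(r)\le n^2+2n+\sum r_i=(n+1)(m+1)-1-\sum(n-i)r_i$. The subset where
$R_1$ is not reduced has dimension less than this bound.\\
(b) $G(r)$ is nonempty whenever $n+1$ divides $\sum(n+1-i)r_i$.
\end{prop}
\begin{proof}
A curve is determined by its linear system up to $\mathrm{PGL}(U)$, and its
Wronskian has divisor $\sum(n+1-i)R_i$. So (a) follows from (W).

For (b), choose distinct points of $\PP^1$, of which $r_i$ are labelled $i$. At
a point labelled $i$, require the vanishing orders to be at least
$(0,\dots,i-1,i+1,\dots,n+1)$. This is a Schubert condition on linear systems of
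degree $m$. Its diagram is a column of $n+1-i$ boxes in the rectangle with $n+1$
rows and $m-n$ columns, and the total number of boxes is the area of the
rectangle. If the rectangle is filled column by column, any $n+1$ consecutive
boxes lie in different rows. By Pieri's rule the product of the Schubert classes
is therefore nonzero, so some linear system satisfies all the conditions. They
account for all the zeros of its Wronskian. Hence the vanishing orders are
exactly as prescribed, and there are no base points or further ramification.
\end{proof}

\section{Developable Surfaces in $\PP^n$}

In this section we study tangent surfaces of nondegenerate curves $h$ in
$\PP^n$. Such a surface is recorded by the equations $K=K_3(h)^\perp$ of its
tangent planes and the equations $L=K_2(h)^\perp$ of its lines. We show that
fixing the degrees of $K$ and $L$ gives an irreducible family, and we compute
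the splitting type of $K$ in two cases.

\begin{defn}
Let $P(B,d)$ be the set of pairs of subbundles $K\subset L\subset U\otimes\OO$
of ranks $k$ and $k+1$ such that
$$|K|=B,\qquad |L|=d,\qquad K'\subset L,\qquad H^0(K)=H^0(L^\perp)=0 .$$
It is a locally closed subvariety of the space of maps from $\PP^1$ to the flag
variety $\mathrm{Fl}(k,k+1;U)$. We put
$$\kappa=(k+1)B-kd-k(k+1),\qquad \nu=3d-2B-6 .$$
\end{defn}

By proposition \ref{osc}, the points of $P(B,d)$ are the pairs
$(K_k(g),K_{k+1}(g))$ for nondegenerate curves $g$ in $\PP(U)$ with $d_k=B$ and
$d_{k+1}=d$. The pair determines $g$, and $h=g^*$. By (\ref{plucker}), the two
conditions on the degrees are equivalent to
\begin{equation}\label{weights}
r_1+2r_2+\dots+kr_k=\kappa,\qquad 2r_{n-1}+r_n=\nu .
\end{equation}
Thus $P(B,d)$ is the disjoint union of the images of injective morphisms
$G(r)\to P(B,d)$, where $r$ runs over the nonnegative solutions of
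(\ref{weights}). Each of these $G(r)$ is nonempty by proposition
\ref{wronski}(b), since
$$\sum(n+1-i)r_i\equiv\nu-\kappa=(n+1)(d-B+k-2)\pmod{n+1}.$$

\begin{prop}\label{irred}
The variety $P(B,d)$ is nonempty if and only if $\kappa\ge0$ and $\nu\ge0$. In
that case it is irreducible of dimension
$$\delta=n^2+2n+\kappa+\nu=(k-1)B+(3-k)d+5k+2 .$$
\end{prop}
\begin{proof}
The first statement was just proved. Next we bound the dimension from below. The
flag variety is homogeneous, so the space of maps to it is smooth, and its
dimension is the Euler characteristic of the pulled back tangent bundle. With
$Q=(U\otimes\OO)/L$, this bundle is filtered with quotients $\sHom(K,L/K)$,
$\sHom(L/K,Q)$ and $\sHom(K,Q)$. The condition $K'\subset L$ is the vanishing of
a section of $\sHom(K,Q)\otimes\Omega$. The last bundle has no $H^1$, because
$K^\vee$ is ample and $Q$ is globally generated. So locally there are
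$\chi(\sHom(K,Q))-4k$ equations, and every component of $P(B,d)$ has dimension
at least
$$\chi(\sHom(K,L/K))+\chi(\sHom(L/K,Q))+4k=\delta .$$

By (\ref{weights}) we have $\sum r_i\le\kappa+\nu$, with equality only for
$r=(\kappa,0,\dots,0,\nu)$. Proposition \ref{wronski}(a) shows that
$G=G(\kappa,0,\dots,0,\nu)$ has dimension at most $\delta$, and that the other
$G(r)$ have dimension less than $\delta$. It is now enough to write $G$ as the
union of an irreducible set and a set of dimension less than $\delta$. Passing
to dual curves exchanges $\kappa$ and $\nu$, so for this purpose we may assume
$\kappa\le\nu$. Then $(n+1)(m-n)=n\kappa+\nu$ gives $m-\kappa\ge n$.

We work with the linear systems $\Lambda\subset H^0(\OO(m))$ of the curves in
$G$, and may discard families of dimension less than $\kappa+\nu$. In particular
we may assume that $R_1$ consists of distinct points $x_1,\dots,x_\kappa$. The
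image of $\Lambda$ in $H^0(\OO(m)|_{2x_i})$ is a line $\ell_i$. Let
$S\supset\Lambda$ be the space of all forms whose restriction to $2x_i$ lies in
$\ell_i$ for every $i$, and write $\dim S=N+1$. Then $N\ge m-\kappa$.

The data $(x_i,\ell_i)$ with $N=m-\kappa$ form an open subset of an irreducible
variety, and the subspaces $\Lambda\subset S$ form a Grassmann bundle over it.
Such a subspace comes from $G$ exactly when it has no base points and $d_n$
attains its upper bound $n(m-n+1)-(n-1)\kappa$. These are open conditions, so we
obtain an irreducible set.

Now fix $N>m-\kappa$. The Wronskian of $S$ vanishes to order at least $N$ at
each $x_i$. By (W), the spaces $S$ form a family of dimension at most
$(N+1)(m-N)-(N-1)\kappa$. The choice of $\Lambda$ adds $(n+1)(N-n)$, for a total
of
$$\kappa+\nu+(N-n)(m-\kappa-N)<\kappa+\nu .$$
These systems may be discarded.
\end{proof}

\begin{prop}\label{extremal}
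Let $g$ be a nondegenerate curve in $\PP(U)$ with $r_1+\dots+r_{k-1}\le1$. Then
$K_k(g)$ is balanced.
\end{prop}
\begin{proof}
Write $K_k=\bigoplus\OO(-b_i)$, and choose $t$ so that $R_1+\dots+R_{k-1}$ is
supported in $\{0\}$. The homogeneous partial derivatives of $g$ of order $k-1$
give a map $\OO(k-1-m)^k\to K_k$ which is an isomorphism away from $0$. Hence
$b_i\le m-k+1$ for all $i$.

A nonzero section of $K_k(b)$, where $b\ge0$, therefore has the form $Dg$ for a
differential operator $D:\OO(m)\to\OO(b)$ of order at most $k-1$ which is
regular away from $0$. Write
$$D=\sum_w t^{-w}p_w\Bigl(t\frac{d}{dt}\Bigr),\qquad \deg p_w\le k-1,$$
and let $w$ be the largest index with $p_w\ne0$. Applying $D$ to $t^a$ and using
regularity at $\infty$, we find $p_w(a)=0$ for $b+w<a\le m$. Since $Dg$ is
regular at $0$, we also have $p_w(a)=0$ for each vanishing order $a<w$ of $g$ at
$0$. The vanishing orders include at least $k$ of the numbers $0,\dots,k$, and
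$p_w$ has at most $k-1$ roots, so $w\le k$. We have then found at least
$(m-b-w)+(w-1)$ roots. It follows that $b\ge m-k$, so each $b_i$ is $m-k$ or
$m-k+1$.
\end{proof}

\begin{cor}\label{exists}
Suppose that $\kappa,\nu\ge0$, and write $\kappa=k\rho+s$ with $0\le s<k$. There
is a curve $g$ with $r_k=\rho$, $r_n=\nu$, $r_s=1$ if $s>0$, and all other $r_i$
zero. It defines a point of $P(B,d)$ at which $K$ is balanced.
\end{cor}
\begin{proof}
These numbers solve (\ref{weights}), and proposition \ref{extremal} applies.
\end{proof}

Our second case is that of a curve $h$ on the cone over a rational normal curve.

\begin{prop}\label{cone}
Let $\varphi$ be a rational section of $\OO(n-1)$ with poles of orders
$c_1,\dots,c_\ell$ at distinct points $x_1,\dots,x_\ell$, where $\ell\ge1$. Put
$$h=(1,t,\dots,t^{n-1},\varphi),\qquad v=(0,\dots,0,1),\qquad b=\sum(c_i+2),$$
and let $K=K_3(h)^\perp$ and $L=K_2(h)^\perp$. Then\\
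(a) $h$ is nondegenerate, $r_2(h)=0$ and $|L|=2n-4+b-\ell$.\\
(b) Evaluation at $v$ maps $K$ onto $\OO(-\Delta)\subset\OO$, where
$\Delta=\sum(c_i+2)x_i$.\\
(c) $K\cong\OO(-3)^{k-1}\oplus\OO(-b)$, and the first summand is the kernel of
evaluation at $v$.
\end{prop}
\begin{proof}
The curve is nondegenerate because $\varphi$ has a pole, and its degree is
$n-1+\sum c_i$. Its vanishing orders begin with $0,c_i,c_i+1$ at $x_i$ and with
$0,1,2$ elsewhere. So $r_1=\sum(c_i-1)$ and $r_2=0$, and (a) follows from
(\ref{plucker}).

In a local trivialization write $h=\gamma+\varphi v$, where $\gamma$ is the
rational normal curve of degree $n-1$. Then
$$h\wedge h'\wedge h''=\gamma\wedge\gamma'\wedge\gamma''
+v\wedge(\varphi\,\gamma'\wedge\gamma''-\varphi'\,\gamma\wedge\gamma''
+\varphi''\,\gamma\wedge\gamma').$$
This has a pole of order exactly $c_i+2$ at $x_i$, and is regular and nonzero
elsewhere. Its product with $v$ is regular and nowhere zero. Hence the image of
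$v$ in $(W\otimes\OO)/K_3(h)=K^\vee$ has divisor of zeros $\Delta$, which is
(b).

The kernel of evaluation is the annihilator of $K_3(\gamma)$ in
$v^\perp\otimes\OO$. This is $K_{n-3}(\gamma^*)\cong\OO(-3)^{n-3}$. An extension
of $\OO(-b)$ by this bundle splits because $b\ge3$.
\end{proof}

\begin{prop}\label{converse}
Let $(K,L)\in P(B,d)$ with $K\cong\OO(-3)^{k-1}\oplus\OO(-b)$ and
$b\ge\max(4,6n-26)$. Then $(K,L)$ is given by the construction of proposition
\ref{cone} in suitable coordinates on $W$. The line $\CC v$ consists of all the
vectors annihilated by the summand $A=\OO(-3)^{k-1}$.
\end{prop}
\begin{proof}
The bundle $A$ is not constant and $A'\subset L$, so $A'$ has rank $k$ or $k+1$.
In the second case $A'=L$, and (\ref{convex}) gives $d\le6k-10$. Since $\nu\ge0$
and $B=3k-3+b$, this forces $b\le6k-15=6n-27$, contrary to hypothesis. So $A'$
has rank $k$. By proposition \ref{osc}, $A=K_{k-1}(\alpha)$ for a curve $\alpha$
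spanning some $\PP^N\subset\PP(U)$.

Let $h$ be the nondegenerate curve with $K=K_3(h)^\perp$. Then
$K_{k+1}(\alpha)=A''$ lies in $K''=h^\perp$, so it is not constant, and
$N\ge k+1$. On the other hand (\ref{mindeg}) gives $3(k-1)\ge(k-1)(N+2-k)$. Thus
$N=k+1=n-1$, equality holds, and $\alpha$ is a rational normal curve spanning a
hyperplane $v^\perp\subset U$. Since $h$ annihilates $K_{n-1}(\alpha)$, its
projection from $v$ is the rational normal curve $\alpha^*$. So $h$ has the
stated form, and $\varphi$ has a pole because $h$ is nondegenerate.
\end{proof}

\section{The Hilbert Scheme}

We now apply these results to smooth curves. After identifying the curves in a
stratum with sections of developable surfaces, we treat the balanced strata and
then the disconnected ones. Throughout this section
$$\bb=(b_1,\dots,b_k),\qquad 3\le b_1\le\dots\le b_k,\qquad B=\sum b_i,\qquad
e\ge2B-3 .$$
We put $b_{k+1}=2e-2-B$, and note that $b_{k+1}\ge3B-8>B$.

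Let $M=M(e,\bb)\subset\Mor_e(\PP^1,\PP^n)$ be the variety of nondegenerate
embeddings $f$ with normal bundle $\NN_f\cong\bigoplus_{i=1}^{k+1}\OO(e+b_i)$.
It is a principal $\mathrm{PGL}_2$-bundle over the corresponding stratum of the
Hilbert scheme. The irreducible and connected components of the two spaces
therefore correspond, with dimensions differing by three, and we work with $M$.

\begin{prop}\label{structure}
Description of $M(e,\bb)$:\\
(a) Let $f\in M$, let $K=\bigoplus_{i\le k}\OO(-b_i)\subset\NN_f^\vee(e)\subset
U\otimes\OO$, and put $L=K'$ and $d(f)=|L|$. Then $(K,L)\in P(B,d(f))$, and $f$
is a section of $L^\perp(e)$.\\
(b) If $(K,L)\in P(B,d)$, then $d\le e-2$ and $h^0(L^\perp(e))=2e+2-d$. If
moreover $K\cong\bigoplus_{i\le k}\OO(-b_i)$, then every section of $L^\perp(e)$
which defines an embedding of degree $e$ lies in $M$, and (a) recovers $(K,L)$
from it.\\
(c) The bundle $K$ varies algebraically with $f\in M$, and $d(f)$ is lower
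semicontinuous.
\end{prop}
\begin{proof}
The Euler sequence identifies $\NN_f^\vee(e)$ with $K_2(f)^\perp=(f^\perp)_-$.
The subbundle $K$ is canonical because $b_{k+1}>b_k$. It is not constant, and
$L=K'$ lies in $f^\perp$, which has rank $k+2$. If $L=f^\perp$, then
(\ref{convex}) gives $e\le2B-4$, which is excluded. So $L$ has rank $k+1$, and
$K=K_k(g)$ for some curve $g$ by proposition \ref{osc}.

Since $f$ is nondegenerate, $L$ is not constant. So $g$ spans a projective space
of dimension at least $k+1$, and $|K_-|\ge3(k-1)\ge3$ by (\ref{mindeg}). Now
(\ref{convex}) gives
\begin{equation}\label{dbound}
d\le2B-5\le e-2 .
\end{equation}
Suppose that the rank two bundle $L^\perp$ contained a constant vector $v\ne0$.
The zero scheme of $\OO(-e)\to L^\perp/\OO v\cong\OO(-d)$ would be the fibre of
$f$ over $[v]$, and would have length $e-d\ge2$. This is impossible for an
embedding, which proves (a).

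The proof of (\ref{dbound}) applies to any point of $P(B,d)$. So both summands
of $L^\perp(e)$ have degree at least two, which gives $h^0$. If an embedding $f$
lies in $L^\perp$, then $K\subset(f^\perp)_-=\NN_f^\vee(e)$, with quotient
$\OO(-b_{k+1})$. This extension splits since $b_{k+1}>b_k$. In particular
$H^0(\NN_f^\vee(e))=0$, so $f$ is nondegenerate. This proves (b).

The bundle $K(b_k)$ is generated by the sections of $\NN_f^\vee(e+b_k)$, which
form a space of constant dimension on $M$. Hence $K$ varies algebraically. The
space $H^0(L^\perp(e))$ is the kernel of the map
$H^0(K^\perp(e))\to H^0(K^\vee(e)\otimes\Omega)$ induced by $\sigma_{K^\perp}$,
so its dimension $2e+2-d(f)$ is upper semicontinuous.
\end{proof}

\begin{prop}\label{embed}
Let $(K,L)\in P(B,d)$ belong to the curve $h$ in $\PP^n$, and suppose that
$r_i(h)=0$ for some $i$. Then a general section of $L^\perp(e)$ defines an
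embedding of degree $e$.
\end{prop}
\begin{proof}
Put $E=L^\perp=K_2(h)$. By (\ref{dbound}), sections of $E(e)$ can be prescribed
on any subscheme of length two. In particular a general section $f$ has no
zeros. If $f$ is not an immersion at $x$, then $\sigma_E(f(x))=0$ and $f'(x)$ is
proportional to $f(x)$. This imposes two conditions, except at the finitely many
zeros of $\sigma_E$, where it imposes one. So a general $f$ is an immersion.

Let $x\ne y$. The points $[f(x)]$ and $[f(y)]$ are distinct if $E_x\cap E_y=0$.
Their equality imposes two conditions if $E_x\cap E_y$ has dimension one, and
one condition if $E_x=E_y$. The expansion
$$h(x)\wedge h'(x)\wedge h(y)\wedge h'(y)
=\tfrac1{12}(y-x)^4\,(h\wedge h'\wedge h''\wedge h''')(x)+\cdots$$
shows that the pairs with $E_x\cap E_y\ne0$ form a set of dimension at most one.

It remains to see that $E_x=E_y$ for only finitely many pairs. Otherwise $E$ is
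pulled back by a map $\PP^1\to\PP^1$ of degree at least two, and then so is
$h=E_-$. At a ramification point of that map, all vanishing orders of $h$ are
divisible by the ramification index. This makes every $r_i(h)$ positive,
contrary to hypothesis.
\end{proof}

\begin{theorem}\label{balanced}
Suppose that $b_k\le b_1+1$, and let $M_d\subset M(e,\bb)$ be the locus where
$d(f)=d$. Then\\
(a) $M_d$ is nonempty exactly when $(2B+6)/3\le d\le(k+1)(B-k)/k$. It is then
irreducible of dimension $2e+(n-3)B-(n-4)d+5n-7$.\\
(b) The closures of the nonempty $M_d$ are the irreducible components of $M$.
Their number is $\lfloor B/3\rfloor+\lfloor B/(n-2)\rfloor-n$.\\
(c) Every component meets the one with the largest $d$, so $M$ is connected.
\end{theorem}
\begin{proof}
The inequalities in (a) say that $\nu\ge0$ and $\kappa\ge0$. By proposition
\ref{structure}, $M_d$ is the bijective image of an open subset of a
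$\PP^{2e+1-d}$-bundle over the open subset of $P(B,d)$ where $K$ is balanced.
When $\kappa,\nu\ge0$, the curve of corollary \ref{exists} has $r_{n-1}=0$, so
$M_d$ is nonempty by proposition \ref{embed}. Now (a) follows from proposition
\ref{irred}.

For (b) and (c) we separate the components by dimension and semicontinuity, and
then join them through one special family, as is done for curves of degree three
in \cite[\S3]{N}. Suppose that a nonempty $M_d$ lies in the closure of $M_{d'}$,
with $d'\ne d$. Then $d<d'$ by semicontinuity, and $\dim M_d<\dim M_{d'}$
because the two sets are disjoint. This contradicts (a), since $n\ge4$. Counting
the admissible values of $d$ finishes (b).

Let $d_{\max}$ be the largest admissible value. In corollary \ref{exists} we
have $\rho=d_{\max}-d$, while $s$ is the residue of $B$ modulo $k$. So the
curves given there all have the same $r_1,\dots,r_{k-1}$, and by (\ref{plucker})
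they have the same degree $m$. Let $G_0$ be the variety of all nondegenerate
curves of degree $m$ with these values of $r_1,\dots,r_{k-1}$. On $G_0$ the
degrees $d_{k-1}$ and $d_k=B$ are constant, the bundle $K_k$ is balanced, and
$$d_{k+1}=2B-2-d_{k-1}-r_k=d_{\max}-r_k .$$

Put $\mu=(n+1)(m+1)-1-\sum_{i<k}(n-i)r_i$. Every component of $G_0$ has
dimension at least $\mu$. Indeed, if $s=0$ then $G_0$ is open in the space of
curves of degree $m$. If $s>0$, consider the pairs $(g,x)$ such that
$g(x),\dots,g^{(s)}(x)$ are dependent. This determinantal locus has codimension
at most $n+1-s$ everywhere. For nondegenerate $g$ in it we have $d_k\le B$, and
the open subset where $d_k=B$ maps bijectively onto $G_0$. On the other hand, by
proposition \ref{wronski}(a) the part of $G_0$ where $r_k=\rho$ has dimension at
most $\mu-2\rho$.

Let $Z$ be the set of pairs $(g,[f])$ with $g\in G_0$ and
$0\ne f\in H^0(K_{k+1}^\perp(e))$. It lies in the projective bundle over $G_0$
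with fibre $\PP H^0(K_k^\perp(e))$, of dimension $3e+2-B$. There it is defined
by the vanishing of the map $K_k/K_{k-1}\to\OO(e)\otimes\Omega$ which pairs the
derivative of a section with $f$. Locally this amounts to $e-1+B-d_{k-1}$
equations. So every component of $Z$ has dimension at least
$\mu+2e+1-d_{\max}$. The part of $Z$ where $r_k=\rho$ has dimension at most
$$(\mu-2\rho)+(2e+1-d_{\max}+\rho).$$
Hence the part where $r_k=0$ is dense in $Z$.

The open subset of $Z$ where $f$ is an embedding of degree $e$ therefore maps
into the closure of $M_{d_{\max}}$ in $M$. Its image meets every nonempty $M_d$,
by corollary \ref{exists} and proposition \ref{embed}. This proves (c).
\end{proof}

\begin{rmk}
For $n=3$ the expression in (a) increases with $d$, so nothing prevents the loci
with small $d$ from lying in the closure of the one with largest $d$. The
coefficient $4-n$ explains why irreducibility first fails in $\PP^4$.
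\end{rmk}

\begin{theorem}\label{main}
Let $n\ge4$ and $\bb=(3,\dots,3,b)$ with $b\ge\max(4,6n-26)$, and let
$e\ge2B-3$. Then the connected components of $M(e,\bb)$ are in bijection with
the partitions of $b$ into parts of size at least three. Each of them is
irreducible of dimension $2e+n^2+4$.
\end{theorem}
\begin{proof}
Let $f\in M$. By propositions \ref{structure} and \ref{converse}, its pair
$(K,L)$ comes from the construction of proposition \ref{cone}. The subbundle
$A=\OO(-3)^{k-1}$ of $K$ is canonical because $b>3$, and like $K$ it varies
algebraically with $f$. So does the line $\CC v=\ker(W\to H^0(A^\vee))$. Taking
the zeros of the evaluation map $K/A\to\OO$, we obtain a morphism
$$\Delta:M\to\mathrm{Sym}^b\,\PP^1 .$$
By proposition \ref{cone}(b), the multiplicities of $\Delta(f)$ form a partition
$\lambda(f)$ of $b$ into parts of size at least three. Let $\ell(f)$ be the
number of parts.

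Being the number of distinct points of $\Delta(f)$, the function $\ell$ is lower
semicontinuous. But proposition \ref{cone}(a) gives
$$\ell(f)=2n-4+b-d(f),$$
so $\ell$ is upper semicontinuous by proposition \ref{structure}(c). Hence
$\ell$ is locally constant. Among divisors with a fixed number of distinct
points the multiplicities are locally constant. So each set
$M_\lambda=\{f:\lambda(f)=\lambda\}$ is open and closed in $M$.

Now fix a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $b$ with all
$\lambda_i\ge3$. The rational sections $\varphi$ with poles of orders
$\lambda_i-2$ at $\ell$ distinct variable points form an irreducible variety.
Letting the coordinates on $W$ vary as well, we obtain an irreducible family of
pairs $(K,L)$. By proposition \ref{structure}(b), $M_\lambda$ is the image of an
open subset of a projective bundle over this family. That subset is nonempty by
propositions \ref{cone}(a) and \ref{embed}. So $M_\lambda$ is nonempty and
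irreducible.

Finally, $f$ determines $h$ and $\CC v$. Giving $h$ up to $\mathrm{PGL}(W)$ is
thus the same as giving the polar parts of $\varphi$ up to a common scalar,
which takes $\ell+(b-2\ell)-1$ parameters. Adding $n^2+2n$ for the group and
$2e+1-d$ for the section $f$ gives $2e+n^2+4$.
\end{proof}

\begin{cor}
Fix $n\ge4$. As $e\to\infty$, there are strata of smooth rational curves of
degree $e$ in $\PP^n$ with $\exp((\pi+o(1))\sqrt{e/3})$ connected components.
\end{cor}
\begin{proof}
Let $p(b)$ count all partitions of $b$, and let $q(b)$ count those with parts of
size at least three. Increasing the largest part shows that $q$ is nondecreasing
for $b\ge3$. Removing the parts of size one and two then gives
$q(b)\le p(b)\le(b+1)^2q(b)$. By the theorem of Hardy and Ramanujan,
$\log p(b)\sim\pi\sqrt{2b/3}$. Apply theorem \ref{main} with
$b=\lfloor(e+3)/2\rfloor-3(n-3)$.
\end{proof}

\begin{cor}\label{four}
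Let $n=4$, $3\le b_1\le b_2$ and $e\ge2(b_1+b_2)-3$. Then $M(e,\bb)$ is
nonempty, and it is irreducible if and only if $b_1=3$ and $b_2\le5$.
\end{cor}
\begin{proof}
Theorem \ref{balanced} covers $\bb=(3,3)$, and theorem \ref{main} covers the
other cases with $b_1=3$. For $b_1\ge4$ we show that there are at least $b_1-2$
components. Let $1\le a\le b_1-2$ and $m=a+b_2$, and consider the monomial curve
$$\gamma=(1,t^a,t^{a+1},\dots,t^{b_1},t^m),$$
which spans a projective space of dimension at least four. It is ramified only
at $0$ and $\infty$, and its exponents give $r_1=a+m-b_1-2$ and $r_2=0$. Hence
$d_2=B$ and $d_3=2B-2-m$. The vectors $m\gamma-t\gamma'$ and $t^{1-a}\gamma'$
define an injection $\OO(-b_1)\oplus\OO(-b_2)\to K_2(\gamma)$, which is an
isomorphism because the degrees agree.

The centre of a general projection to $\PP(U)=\PP^4$ misses the threefold swept
out by the osculating planes, so the projection preserves $K_1$, $K_2$ and
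$K_3$. Propositions \ref{structure} and \ref{embed} now give $f_a\in M$ with
$d(f_a)=2B-2-m$.

The map $\sigma_K$ has rank at most one on $M\times\PP^1$. It vanishes nowhere
over $f_a$, because $r_2=0$. So its image is a subbundle over a neighbourhood of
$f_a$, and $d$ is constant on that neighbourhood. The values $d(f_a)$ are
distinct, so no irreducible component contains two of the points $f_a$.
\end{proof}

\begin{ex}
The smooth rational curves of degree $13$ in $\PP^4$ with normal bundle
$\OO(17)^2\oplus\OO(29)$ form a connected family with two irreducible
components. Those of degree $15$ with normal bundle
$\OO(18)\oplus\OO(21)\oplus\OO(34)$ form two disjoint irreducible families. In
the first of these $\varphi$ has one pole of order four, and in the second it
has two simple poles.
\end{ex}

\begin{rmk}
Embeddings are open among immersions, so our counts of irreducible components
are lower bounds for the spaces of immersed curves in \cite{CR}. We have not
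answered the following questions.\\
(1) Can the spaces of immersed curves be disconnected?\\
(2) Which strata in $\PP^4$ with $e<2(b_1+b_2)-3$ are irreducible?\\
(3) Is every component of every stratum unirational?
\end{rmk}

\end{document}
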